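\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Le}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bell}{\mathbf{B}}

\begin{document}

\title{Homogeneous inequalities for martingale transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the best constant in $\|((G+\sigma F)^2+\tau^2F^2)^{1/2}\|_p\le C\|F\|_p$, where $G$ is a martingale transform of $F$, for all $1<p<\infty$, all real $\sigma,\tau$ and every bound on $|G_0|/|F_0|$. More generally, we characterize all isotropic $p$-homogeneous inequalities for differentially subordinate martingales in a Hilbert space. Together with the recent proof of Iwaniec's conjecture, this gives the $L^p$ norms of the perturbed Beurling--Ahlfors operator $(S+\lambda I,\tau I)$ and of the Helmholtz--Leray projection.
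\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1<p<\infty$ and $p^*=\max\{p,p/(p-1)\}$. Let $H\ne\{0\}$ be a separable real Hilbert space, and let $\{F_n\}_{n\ge0}$, $\{G_n\}_{n\ge0}$ be $H$-valued martingales in $L^p$ with a common filtration. Write $dF_n=F_n-F_{n-1}$. Given $\beta\ge0$, we call the pair $(F,G)$ \emph{$\beta$-subordinate} if
\[
|G_0|\le\beta|F_0|\quad\text{and}\quad |dG_n|\le|dF_n|\quad\text{for all } n\ge1.
\]
For $\beta=1$ this is differential subordination, and we simply say \emph{subordinate}. The basic example is a martingale transform, $dG_n=\varepsilon_n\,dF_n$ with predictable $|\varepsilon_n|\le1$.

In \cite{Bu1,Bu2} Burkholder showed that subordinate pairs satisfy the sharp estimate $\|G_n\|_p\le(p^*-1)\|F_n\|_p$. The proof in \cite{Bu2} rests on the function $U=U_{p^*-1}$, where
\[
U_b(x,y)=(|y|-b|x|)(|x|+|y|)^{p-1}.
\]
In \cite{Choi} Choi found the best constant $c_p$ for real transforms with $0\le\varepsilon_n\le1$. In \cite{BO} Ba\~nuelos and Os\k{e}kowski considered real transforms with $\varepsilon_n$ in an arbitrary interval, and identified their best constants with the norms of certain Fourier multipliers.

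In \cite{BJV} Boros, Janakiraman and Volberg introduced the case $\sigma=0$ of the inequality
\begin{equation}\label{main}
\bigl\|(|G_n+\sigma F_n|^2+\tau^2|F_n|^2)^{1/2}\bigr\|_p\le C\|F_n\|_p,
\end{equation}
and found the constant for $p\ge2$. In \cite{Iv} Ivanisvili found it for $\sigma=0$, $1<p<2$ and all $\tau,\beta$, when $F$ is real and $\varepsilon_n=\pm1$, by constructing a Bellman function of three variables.

The motivation for \eqref{main} is the corresponding perturbation of the Beurling--Ahlfors operator $S$, which is defined by $S\bar\partial=\partial$; see also \cite{BSV}. Iwaniec's conjecture $\|S\|_p=p^*-1$ was recently proved in \cite{AA}. The weak type $(1,1)$ norms of $S$ and of the Helmholtz--Leray projections were found in \cite{BHV}.

\subsection{Our main results}
Replacing $G$ by $-G$, we may assume that $\sigma\ge0$. Put $\varphi(t)=((t+\sigma)^2+\tau^2)^{p/2}$, and define $K=K(\sigma,\tau)$ and $L=L(\sigma,\tau,\beta)$ by
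\begin{align*}
K^p&=\inf_{\alpha\ge0,\ -1<a<1}\ \sup_{t\in\R}\ \bigl[\varphi(t)-\alpha\,U(1-at,\,t-a)\bigr],\\
L^p&=\inf_{\gamma\ge0}\ \sup_{t\in\R}\ \bigl[\varphi(t)-\gamma\,(t-\beta)\,|1+t|^{p-1}\sign(1+t)\bigr].
\end{align*}

\begin{Th}\label{T1}
Let $1<p<\infty$, $\sigma\ge0$, $\tau\in\R$ and $\beta\ge0$.
\begin{itemize}
\item[1.] Real $\beta$-subordinate pairs satisfy \eqref{main} with $C=\max\{K,L\}$. This is sharp already for transforms with $\varepsilon_n=\pm1$, $F_0=1$ and $G_0=\beta$. The constant equals $K$ if $\beta\le1$, and $L$ if $\beta\ge p^*-1$.
\item[2.] The same constant is valid in every Hilbert space if $\sigma=0$, or $\beta\le1$, or $\beta\ge p^*-1$.
\end{itemize}
\end{Th}

Behind this is a criterion that applies to any homogeneous functional. For a scalar $a$ with $|a|<1$ set
\[
M_a(x,y)=(x-ay,\ y-\bar ax).
\]

\begin{Th}\label{T2}
Let $1<p<\infty$, and let $V\colon H\times H\to\R$ be continuous and positively homogeneous of degree $p$. Consider the inequality
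\begin{equation}\label{EV}
\E V(F_n,G_n)\le0\quad\text{for all } n\ge0.
\end{equation}
\begin{itemize}
\item[1.] Suppose that $V$ depends only on $|x|$, $|y|$, $\langle x,y\rangle$. Then \eqref{EV} holds for all subordinate pairs if and only if $V\le\alpha\,U\circ M_a$ for some $\alpha\ge0$ and $a\in(-1,1)$.
\item[2.] Suppose that $H=\CC$ and $V(\omega x,\omega y)=V(x,y)$ for $|\omega|=1$. Then the same equivalence holds with complex $a$, $|a|<1$.
\item[3.] Suppose that $V$ depends only on $|x|$, $|y|$. Then \eqref{EV} holds for all $\beta$-subordinate pairs if and only if $V\le\alpha\,U_b$ for some $\alpha\ge0$, where $b=\max\{\beta,p^*-1\}$.
\end{itemize}
\end{Th}

\begin{Rem}
For $\sigma=0$, part 3 gives the constant of \cite{Iv}, now in any Hilbert space, as
\[
C^p=\inf_{\alpha\ge0}\ \sup_{t\ge0}\ \bigl[(t^2+\tau^2)^{p/2}-\alpha(t-b)(1+t)^{p-1}\bigr].
\]
For $\tau=0$, Theorem~\ref{T1} shows that the best constant for transforms with multipliers in $[\sigma-1,\sigma+1]$ is $K(\sigma,0)$. By scaling, this evaluates the constants of \cite{BO} for every interval. In particular, $K(1,0)=2c_p$.
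\end{Rem}

\begin{Th}\label{T3}
Let $1<p<\infty$.
\begin{itemize}
\item[1.] Let $V$ be as in part 2 of Theorem~\ref{T2}. Then $\int_\CC V(f,Sf)\le0$ for all $f\in L^p(\CC)$ if and only if one of the functions $V(x,y)$, $V(y,x)$ is majorized by $\alpha\,U\circ M_a$ for some $\alpha\ge0$, $|a|<1$.
\item[2.] For all $\lambda\in\CC$ and $\tau\in\R$ we have the sharp estimate
\[
\bigl\|(|Sf+\lambda f|^2+\tau^2|f|^2)^{1/2}\bigr\|_p\le K(|\lambda|,\tau)\,\|f\|_p .
\]
\item[3.] For every $d\ge2$, the Helmholtz--Leray projections of $L^p(\R^d;\R^d)$ onto gradient fields and onto divergence-free fields both have norm $c_p$.
\end{itemize}
\end{Th}

One case of \eqref{main} is not settled here. If $\dim H\ge2$, $\sigma\ne0$ and $1<\beta<p^*-1$, we obtain $\max\{K,L\}$ only as a lower bound for the constant.

For functions of $|x|$ and $|y|$ alone, the extremal role of $U$ is known. It is a maximal homogeneous rank-one concave function \cite[Theorem 8.1]{AIPS}, and comparison with $U$ along a segment issuing from a coordinate axis appears in \cite[Theorem 4.2]{GK} and \cite[Theorem 5.6]{AFGKK}. Lemma~\ref{touch} below is a form of that comparison. Without this symmetry there is no preferred axis, and our main step is to find one by maximizing a suitable ratio. The analytic input for Theorem~\ref{T3}, Proposition~\ref{divcurl}, is due to the authors of \cite{AA}.

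\subsection{Plan of the paper}
Section~\ref{S2} recalls Burkholder's method. In Section~\ref{S3} we show that, up to a linear change of variables, every homogeneous diagonally concave function lies below a multiple of $U$. In Section~\ref{S4} we deduce Theorem~\ref{T2}, and show that for quadratic forms the majorization need only be checked for real numbers. Theorems~\ref{T1} and~\ref{T3} are proved in Sections~\ref{S5} and~\ref{S6}.

\section{Definitions and known results}\label{S2}

For $z=(x,y)$ we write $q=|y|^2-|x|^2$, $r=|x|+|y|$ and $|z|^2=|x|^2+|y|^2$. Put $\kappa=|p-2|/p$ and $\nu=\sign(p-2)$. Then
\begin{equation}\label{Phi}
U=\tfrac{p^*}{2}\,\Phi(q,r),\qquad \Phi(q,r)=r^{p-2}(q-\kappa r^2).
\end{equation}
Since $\partial_r\Phi=|p-2|r^{p-3}(\nu q-r^2)$, the function $\Phi$ is nonincreasing in $r\ge|q|^{1/2}$, and strictly decreasing if $p\ne2$.

\begin{Prop}[Burkholder \cite{Bu2}]\label{Burk}
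The function $t\mapsto U(z+th)$ is concave on $\R$ whenever $z,h\in H\times H$ and $q(h)\le0$. If $|dG_n|\le|dF_n|$ for all $n\ge1$, then $\E U(F_n,G_n)\le\E U(F_0,G_0)$.
\end{Prop}

The last inequality also holds for $U_b$ with $b\ge p^*-1$. Indeed, $U_b=\theta U-(\theta-1)r^p$ with $\theta=(1+b)/p^*\ge1$, and $r^p$ is convex.

Let $\K$ be $\R$ or $\CC$.

\begin{Def}
A vector $h\in\K^2$ is \emph{null} if $q(h)=0$. A function $W\colon\K^2\to\R$ is \emph{diagonally concave} if $t\mapsto W(z+th)$ is concave on $\R$ for all $z$ and all null $h$. It is \emph{homogeneous} if $W(\lambda z)=|\lambda|^pW(z)$ for all $\lambda\in\K$.
\end{Def}

The space $\K^2$ has a real basis of null vectors. So a diagonally concave function is separately concave in suitable coordinates, and hence locally Lipschitz. If it is also homogeneous, then $W(h)\le0$ for null $h$, because $|t|^pW(h)$ is concave in $t$.

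\begin{Def}
A pair of $\K$-valued martingales $(F_n,G_n)_{n=0}^N$ is \emph{elementary} if the initial $\sigma$-algebra is trivial, each atom splits into at most two at each step, and $dG_n=\varepsilon_ndF_n$ with predictable $\varepsilon_n\in\K$, $|\varepsilon_n|=1$.
\end{Def}

For a continuous homogeneous $V$ on $\K^2$ we introduce the Bellman function
\[
\Bell(z)=\sup\{\E V(F_N,G_N):\ (F,G)\text{ is elementary},\ (F_0,G_0)=z\}.
\]
The following fact is standard; compare \cite{Bu1}.

\begin{Prop}\label{Bellman}
If $\Bell$ is finite at one point, then it is a finite, homogeneous, diagonally concave majorant of $V$.
\end{Prop}

\begin{proof}
Constant pairs give $\Bell\ge V$. If $z_1-z_2$ is null and $0<\theta<1$, we may split $\theta z_1+(1-\theta)z_2$ into $z_1$ and $z_2$ and continue with arbitrary elementary pairs. Hence
\[
\Bell(\theta z_1+(1-\theta)z_2)\ge\theta\Bell(z_1)+(1-\theta)\Bell(z_2).
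\]
In particular, finiteness spreads along lines with null direction, and so to all of $\K^2$. Multiplying pairs by $\lambda\ne0$ gives $\Bell(\lambda z)=|\lambda|^p\Bell(z)$, which also forces $\Bell(0)=0$.
\end{proof}

\section{Homogeneous diagonally concave functions}\label{S3}

\subsection{Changes of variables}
Let $\mathcal G$ be the group of $\K$-linear maps of $\K^2$ that preserve $q$. Composition with its elements preserves homogeneity and diagonal concavity. We have
\begin{equation}\label{qM}
q\circ M_a=(1-|a|^2)\,q,
\end{equation}
so $N_a=(1-|a|^2)^{-1/2}M_a$ belongs to $\mathcal G$. It sends $(a,1)$ to the axis $x=0$, and $(1,\bar a)$ to the axis $y=0$. Thus $\mathcal G$ can move any point with $q>0$ to the first axis, and any point with $q<0$ to the second.

Given $M\in\mathcal G$, choose $a$ so that $M^{-1}(0,1)$ is a multiple of $(a,1)$. Then $MN_a^{-1}$ preserves the axis $x=0$ and its $q$-orthogonal complement, so it multiplies the coordinates by unimodular numbers. Therefore $U\circ M=U\circ N_a$, which is a positive multiple of $U\circ M_a$.

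\begin{Le}\label{average}
Let $|a|<1$. Then $\min\{U\circ N_a,U\circ N_{-a}\}\le U$, and $\min\{U\circ N_a,U\circ N_{\bar a}\}\le U\circ N_{a'}$ for some real $a'\in(-1,1)$.
\end{Le}

\begin{proof}
The map $a\mapsto w=2a/(1-|a|^2)$ is a bijection of $\{|a|<1\}$ onto $\K$, and
\[
|N_az|^2=\sqrt{1+|w|^2}\,|z|^2-2\re(wy\bar x)
\]
is convex in $w$. For fixed $q$, the quantity $r$ increases with $|z|$. So by \eqref{Phi}, for fixed $z$ the value $U(N_az)$ is a nonincreasing function of $|N_az|^2$. At the midpoint of two values of $w$ it is therefore at least the smaller of its values at those two. The relevant midpoints are $0$ and $\re w$.
\end{proof}

\subsection{Touching along an axis}

\begin{Le}\label{touch}
Let $W$ be homogeneous and diagonally concave, and let $c=W(0,1)$. If $W\le c\,q^{p/2}$ on $\{q>0\}$, then $W\le c\,U_{p-1}$ on $\K^2$.
\end{Le}

\begin{proof}
Fix $(x,y)\ne0$ and write $y=|y|e$ with $|e|=1$. The function $g(t)=W(tx,(r-t|x|)e)$ is concave, $g(0)=cr^p$, and $g(t)\le c(r^2-2tr|x|)^{p/2}$ for small $t$. Hence
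\[
W(x,y)=g(1)\le g(0)+g'(0+)\le c\,(r^p-p|x|r^{p-1})=c\,U_{p-1}(x,y).\qedhere
\]
\end{proof}

\begin{Th}\label{key}
Let $W\colon\K^2\to\R$ be homogeneous and diagonally concave, and positive at some point where $q>0$. Then $W\le\alpha\,U\circ M_a$ for some $\alpha>0$ and $a\in\K$, $|a|<1$.
\end{Th}

\begin{proof}
By the previous subsection, we are free to replace $W$ by $W\circ M$ with $M\in\mathcal G$. Write $\delta=\bigl||y|-|x|\bigr|$, so that $|q|=\delta r$, and write $y=|y|e$ with $|e|=1$.

\textbf{Case $p>2$.} Concavity and continuity give a constant $A>0$ such that $W((0,1)+h)\le A(1+|h|)$ for all null $h$. If $|y|>|x|$, then $(x,y)=\delta e\,((0,1)+h)$ with the null vector $h=\delta^{-1}(\bar ex,|x|)$. Since $r=\delta+2|x|$, we get $W\le A\delta^{p-1}r$, that is,
\[
W/q^{p/2}\le A\,(\delta/r)^{p/2-1}\quad\text{on }\{q>0\}.
\]
The right side tends to $0$ with $\delta/r$. The left side is continuous, invariant under dilations and positive somewhere, so it attains a positive maximum $c$. Move a point of maximum to the axis $x=0$. Lemma~\ref{touch} gives $W\le cU$.

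\textbf{Case $p<2$.} We may assume that $A=W(0,1)>0$. For $|x|>|y|$ consider the concave function $g(t)=W(tx,(t|x|-\delta)e)$. We have $g(0)=A\delta^p$. At $t_0=\delta/(2|x|)\in(0,1)$ the argument of $W$ is null, so $g(t_0)\le0$. Hence $W(x,y)=g(1)\le(1-1/t_0)g(0)=-A\delta^{p-1}r$, that is,
\[
W/|q|^{p/2}\le-A\,(r/\delta)^{1-p/2}\quad\text{on }\{q<0\}.
\]
The ratio on the left is negative and tends to $-\infty$ as $\delta/r\to0$, so it attains a maximum $c<0$. Move a point of maximum to the axis $y=0$, and apply Lemma~\ref{touch} with the variables interchanged. We obtain
\[
W(x,y)\le c\,U_{p-1}(y,x)=|c|(p-1)\,U(x,y).
\]

\textbf{Case $p=2$.} By Rademacher's theorem we may assume that $W$ is differentiable at $(0,1)$. By homogeneity, there is a form $Q=A|y|^2+2\re(cx\bar y)$ with the same value and differential as $W$ at every point $(0,y)$, $y\ne0$. Choose $|\omega|=1$ with $c\bar\omega=|c|$. For $z=(x,y)$ with $y\neq\omega x$, put $h=(x,\omega x)$. Concavity on the line from $z-h=(0,y-\omega x)$ to $z$ gives
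\[
W(z)\le Q(z)-Q(h)\le Aq+2|c||x||y|-2|c||x|^2\le(A+|c|)\,q .
\]
By continuity this holds everywhere. Here $q=U$, and $A+|c|>0$ by the hypothesis on $W$.
\end{proof}

\section{Construction of the majorant}\label{S4}

\subsection{Proof of Theorem~\ref{T2}}
By \eqref{qM}, $M_a$ sends subordinate pairs to subordinate pairs. Also, $U\le0$ where $q\le0$, and $U_b\le0$ where $|y|\le\beta|x|$. So sufficiency in all three parts follows from Proposition~\ref{Burk} and the remark after it.

For necessity in parts 1 and 2, take $\K=\R$ if $\dim H=1$, and otherwise identify a plane in $H$ with $\K=\CC$. The restriction of $V$ to $\K^2$ is homogeneous, and \eqref{EV} gives $\Bell\le0$ on $\{q\le0\}$. Either $\Bell\le0$ everywhere, or Proposition~\ref{Bellman} and Theorem~\ref{key} apply. In both cases $V\le\Bell\le\alpha\,U\circ N_a$ on $\K^2$ for some $\alpha\ge0$, $|a|<1$. This proves part 2, and part 1 when $\dim H=1$.

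In part 1 with $\K=\CC$ we also have $V(\bar x,\bar y)=V(x,y)$, so $V\le\alpha\,U\circ N_{\bar a}$. By Lemma~\ref{average} we may take $a$ real. Now both sides of $V\le\alpha\,U\circ N_a$ depend only on $|x|$, $|y|$, $\langle x,y\rangle$. Any two vectors of $H$ lie in a plane, so the inequality holds on $H\times H$.

In part 3 take $\K=\R$. The function $\Bell$ is even in each variable, and $\Bell\le0$ where $|y|\le\beta|x|$. For $0<s<1$, the point $(1,0)$ lies on a segment with null direction that joins the rays through $(1,s)$ and $(1,-s)$. Since $\Bell(1,0)\le0$, it follows that $\Bell\le0$ on $\{q\le0\}$. We may assume that $\Bell$ is positive somewhere, as otherwise $\alpha=0$ works. Theorem~\ref{key}, evenness and Lemma~\ref{average} then give $\Bell\le\alpha U$, which settles the case $\beta\le p^*-1$.

If $\beta>p^*-1$, take a supporting line of $\Bell$ on the segment $x+y=1$, $x,y\ge0$, at the point where $y=\beta x$. It gives $\Bell\le\alpha(y-\beta x)$ on this segment. We have $\alpha>0$, because $\Bell$ is positive at a point with $y>\beta x$. By homogeneity and evenness, $V\le\alpha U_\beta$. \qed

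\subsection{Reduction to the real line}
We extend a quadratic form on $\R^2$ to $H\times H$ by replacing $x^2,xy,y^2$ with $|x|^2,\langle x,y\rangle,|y|^2$.

\begin{Le}\label{gram}
Let $Q_1,Q_2$ be nonnegative quadratic forms with $Q_1+Q_2$ positive definite, and let $\alpha>0$, $a\in(-1,1)$. If $Q_1^{p/2}-Q_2^{p/2}\le\alpha\,U\circ M_a$ on $\R^2$, then the same holds on $H\times H$.
\end{Le}

\begin{proof}
Composing with $M_a^{-1}$, we may assume that $a=0$. Let $\mathcal P$ be the cone of nonnegative symmetric matrices $\Gamma=\left(\begin{smallmatrix}X&T\\T&Y\end{smallmatrix}\right)$. As functions of the Gram matrix of $x,y$, the two sides are
\[
\widetilde V=\ell_1^{p/2}-\ell_2^{p/2},\qquad \widetilde U=\alpha\,U(\sqrt X,\sqrt Y),
\]
where $\ell_1,\ell_2$ are linear and nonnegative on $\mathcal P$. We know that $\widetilde V\le\widetilde U$ on $\partial\mathcal P$. For $p=2$ both functions are linear and we are done, so let $p\ne2$. We claim that
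\begin{itemize}
\item[(A)] the set $\{\widetilde V\le c\}$ is convex if $\nu c\le0$;
\item[(B)] the set $\{\widetilde U\ge c\}$ is convex if $\nu c\ge0$.
\end{itemize}
Claim (A) holds because $\ell\mapsto(|c|+\ell^{p/2})^{2/p}$ is concave for $p<2$ and convex for $p>2$.

Claim (B) is clear for $c=0$. For $k>0$, the curve $U_{p-1}(x,y)=k$ in the quadrant $x,y\ge0$ is given by
\[
x=\frac{r(1-s)}p,\qquad y=\frac{r(p-1+s)}p,\qquad s=kr^{-p}\in(0,1].
\]
In the variables $X=x^2$, $Y=y^2$ it is a graph $X=\xi(Y)$ over $Y\ge k^{2/p}$, with $\xi(k^{2/p})=0$ and
\[
\xi'(Y)=\frac{1+(p-1)s}{(p-1)(p-1+s)}>0 .
\]
As $Y$ increases, $s$ decreases. So $\xi$ is concave for $p>2$ and convex for $p<2$. Moreover, $U_{p-1}$ is decreasing in $x$. For $p>2$, the set $\{U_{p-1}\ge k\}$ is thus the convex set $\{Y\ge k^{2/p},\ 0\le X\le\xi(Y)\}$. For $p<2$, the set $\{U_{p-1}\le k\}$ is the convex set $\{X\ge\xi(Y)\}$, where $\xi$ is extended by zero, and we have $(p-1)U(x,y)=-U_{p-1}(y,x)$. This proves (B).

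Fix an interior point $\Gamma$ of $\mathcal P$. It lies on a segment $I_1$ with ends in $\partial\mathcal P$ on which $X$ and $Y$ are constant. It also lies on such a segment $I_2$ on which $\ell_1$ and $\ell_2$ are constant; this one is bounded because $Q_1+Q_2$ is positive definite.

If $\nu\widetilde U(\Gamma)\le0$, apply (A) with $c=\widetilde U(\Gamma)$ to the ends of $I_1$. If $\nu\widetilde V(\Gamma)\ge0$, apply (B) with $c=\widetilde V(\Gamma)$ to the ends of $I_2$. Either way $\widetilde V(\Gamma)\le\widetilde U(\Gamma)$. There remains the case $\nu\widetilde V(\Gamma)<0<\nu\widetilde U(\Gamma)$. For $p>2$ it gives the desired inequality. For $p<2$ it is excluded by (A) with $c=0$, applied to the ends of $I_1$.
\end{proof}

\section{Sharp constants via Burkholder's function}\label{S5}

We now prove Theorem~\ref{T1}. Inequality \eqref{main} is \eqref{EV} for
\[
V(x,y)=(|y+\sigma x|^2+\tau^2|x|^2)^{p/2}-C^p|x|^p .
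\]
Note that $V(x,y)\le V(|x|,|y|)$. By homogeneity and continuity, $K$ and $L$ are the infima of those $C$ for which $V$ has, on $\R^2$, a majorant of the respective form
\begin{equation}\label{two}
\alpha\,U\circ M_a\qquad\text{or}\qquad \Lambda=\gamma\,(y-\beta x)\,|x+y|^{p-1}\sign(x+y).
\end{equation}
Since $V(0,1)=1$, in such majorants $\alpha,\gamma>0$.

\subsection{Lower bound}\label{lower}
Suppose that \eqref{main} holds for all real elementary pairs with some fixed starting point. Then $\Bell$ is finite and $\Bell(0,1)\ge1$, so Theorem~\ref{key} gives $C\ge K$.

If the starting point is $(1,\beta)$, then $\Bell(1,\beta)\le0$. By concavity, on the line $x+y=1+\beta$ the function $\Bell$ lies below a multiple of $y-\beta x$. Homogeneity turns this into $V\le\Lambda$ for some $\gamma>0$, so $C\ge L$.

In particular, $K$ and $L$ are finite, because \eqref{main} holds with some constant by Burkholder's inequality.

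\subsection{Cases $\beta\le1$, $\beta\ge p^*-1$ and $\sigma=0$}
Let $C>K$. By Lemma~\ref{gram}, $V\le\alpha\,U\circ M_a$ on $H\times H$, so \eqref{main} holds for $\beta\le1$. If in addition $\sigma=0$, then part 3 of Theorem~\ref{T2} gives $V\le\alpha U$, and so \eqref{main} holds for $\beta\le p^*-1$.

Let $C>L$ and $\beta\ge p^*-1$. Then $V(x,y)\le\Lambda(|x|,|y|)=\gamma U_\beta(x,y)$ on $H\times H$, and \eqref{main} follows again. Letting $C$ decrease to $K$ or to $L$, we obtain Theorem~\ref{T1} in these cases.

\subsection{Case $H=\R$, $\sigma>0$, $1<\beta<p^*-1$}
Here $p\ne2$. Fix $C>\max\{K,L\}$, so that both majorants \eqref{two} exist. We will choose the first one so that either it suffices alone, or its minimum with $\Lambda$ has the required concavity.

In this subsection points are written in the coordinates $u=x+y$, $v=y-x$, in which $q=uv$. For $\alpha,m>0$ put
\[
r_m=\max\{m|u|,|v|/m\},\quad B_{\alpha,m}=\alpha\Phi(uv,r_m),\quad \Lambda_{\alpha,m}=\alpha m^{p-2}|u|^{p-2}u\,(v-\kappa m^2u),
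\]
with $\Lambda_{\alpha,m}=0$ for $u=0$. The functions $B_{\alpha,m}$ are exactly the positive multiples of the functions $U\circ M_a$. We have $B_{\alpha,m}=\Lambda_{\alpha,m}$ on the sector $\Sigma_m=\{|v|\le m^2|u|\}$. By concavity in $v$, $B_{\alpha,m}\le\Lambda_{\alpha,m}$ everywhere.

Define $m_1\in(0,1)$ by $\kappa m_1^2=(\beta-1)/(\beta+1)$. Then $\Lambda$ is a positive multiple of $\Lambda_{1,m_1}$, and the set of allowed starting points is
\[
Z=\{|y|\le\beta|x|\}=\{uv\le\kappa m_1^2r_1^2\}.
\]

\textbf{Choice of the majorant.} If $V\le B_{\alpha,m}$ with $m>1$, then $V\le B_{\alpha,1}$ on $\Sigma_1=\{xy\ge0\}$, since $r_m\ge r_1$ there. As $V(x,y)\le V(|x|,|y|)$, we get $V\le B_{\alpha,1}$ everywhere. So majorants with $m\le1$ exist. Evaluation at $(1,0)$ bounds $\alpha m^p$, and by compactness there is a majorant $B=B_{\alpha,m}$ with the largest possible $m\le1$.

If $m\ge m_1$, then $r_m\ge m_1r_1$. Hence $B\le0$ on $Z$, and Proposition~\ref{Burk} finishes the proof. From now on let $m<m_1$.

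\begin{Le}\label{center}
At the point $z_*=(1,\nu m^2)$ we have $\Lambda(z_*)\ge B(z_*)$.
\end{Le}

\begin{proof}
Write $V=(D+C^2x^2)^{p/2}-(C^2x^2)^{p/2}$, where
\[
D=(y+\sigma x)^2+(\tau^2-C^2)x^2=-Au^2+A'uv-(A+\sigma)v^2
\]
for some constants $A,A'$. Since $V\le B<0$ at $(1,0)$, we have $A>0$. Define $m_0\in(0,1)$ by $m_0^4=A/(A+\sigma)$. The involution
\[
z=(u,v)\mapsto z'=(v/m_0^2,\ m_0^2u)
\]
preserves $uv$ and $D$, and hence the sign of $V$. It maps the complement of $\Sigma_{m_0}$ onto the interior of $\Sigma_{m_0}$. For $z\notin\Sigma_{m_0}$ it increases $4x^2=(u-v)^2$ by $(1-m_0^4)(v^2/m_0^4-u^2)>0$. Consequently,
\begin{equation}\label{reflect}
\sign\bigl(V(z')-V(z)\bigr)=\nu\sign V(z)\quad\text{for } z\notin\Sigma_{m_0}.
\end{equation}
Suppose that $\Lambda(z_*)<B(z_*)$. We show that $m$ is not maximal.

\emph{First let $m\ge m_0$.} For small $t>0$ define $\hat\alpha,\hat m$ by
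\[
\Lambda_{\hat\alpha,\hat m}=(1-t)\Lambda_{\alpha,m}+t\Lambda,
\]
and put $\hat B=B_{\hat\alpha,\hat m}$. Then $m<\hat m<m_1$, and $V\le\hat B$ on $\Sigma_{\hat m}$. At $z_*$ we have $\partial_m\Lambda_{\alpha,m}=0$ and $\partial_\alpha\Lambda_{\alpha,m}=m^p(\nu-\kappa)$. Differentiating at $t=0$, we conclude that $\nu(\hat\alpha-\alpha)<0$ for small $t$.

If $z\notin\Sigma_{\hat m}$, then $z'\in\Sigma_{\hat m}$, and $r_{\hat m}(z)=|v|/\hat m$ exceeds neither $r_{\hat m}(z')$ nor $r_m(z)$. Therefore, by \eqref{reflect} and the monotonicity of $\Phi$,
\begin{align*}
V(z)&\le V(z')\le\hat B(z')\le\hat B(z)&&\text{if }\nu V(z)\ge0,\\
V(z)&\le(\hat\alpha/\alpha)V(z)\le(\hat\alpha/\alpha)B(z)\le\hat B(z)&&\text{if }\nu V(z)<0.
\end{align*}
So $\hat B$ is a majorant, which contradicts the choice of $m$.

\emph{Now let $m<m_0$.} Suppose that $V=B$ at a point $z'=(1,v_0)\in\Sigma_m$. Its reflection $z$ lies outside $\Sigma_{m_0}$, and $r_m(z)\ge m_0^2/m>m=r_m(z')$. Thus $V(z)\le B(z)<B(z')=V(z')$. By \eqref{reflect}, $\nu B(z')=\nu V(z')>0$, so $v_0$ lies between $\kappa m^2$ and $\nu m^2$. On this interval $\Lambda(1,\cdot)$ and $B(1,\cdot)$ are affine, and the first is strictly smaller at both ends. Hence $V(z')\le\Lambda(z')<B(z')$, a contradiction.

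So $V<B$ on $\Sigma_m\setminus\{0\}$. For $\hat m$ slightly larger than $m$, compactness gives $V\le B_{\alpha,\hat m}$ on $\Sigma_{\hat m}$. Outside $\Sigma_{\hat m}$ we have $r_{\hat m}\le r_m$, so $V\le B\le B_{\alpha,\hat m}$. This again contradicts the choice of $m$.
\end{proof}

\textbf{End of the proof.} Put $W=\min\{B,\Lambda\}$, so that $W\ge V$. On $Z\cap\Sigma_1$ we have $\Lambda\le0$. On $Z\setminus\Sigma_1$ we have $r_m\ge r_1$, so $B\le0$. Thus $W\le0$ on $Z$.

On the open set $O=\{u\ne0,\ \nu v/u<m_1^2\}$ we have $\Lambda_{vv}=0$ and $\Lambda_{uv}>0$, while $\Lambda_{uu}$ is a positive multiple of $|u|^{p-2}(\nu v/u-m_1^2)<0$. So in $O$ the function $\Lambda$ is locally concave in every direction $h$ with $q(h)\le0$.

At every nonzero point outside $O$ we have $\Lambda>B$. For $u=0$ this is clear. For $u=1$, the affine function $\Lambda-\Lambda_{\alpha,m}$ is negative at $v=\kappa m^2$ and nonnegative at $v=\nu m^2$ by Lemma~\ref{center}. It is therefore positive for $\nu v>m^2$.

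It follows that $W$ is concave on every line with direction $h$, $q(h)\le0$, that misses the origin. By continuity the same is true for lines through the origin. A mollification $W_\delta$ of $W$ then satisfies $W_\delta(z+h)\le W_\delta(z)+\nabla W_\delta(z)\cdot h$ for $q(h)\le0$, and $\nabla W_\delta(z)=O(1+|z|^{p-1})$. Apply this to the martingale increments, take expectations and let $\delta\to0$. We get
\[
\E V(F_n,G_n)\le\E W(F_n,G_n)\le\E W(F_0,G_0)\le0,
\]
where $(F_n,G_n)$ is substituted for $(x,y)$. Theorem~\ref{T1} is proved. \qed

\section{Singular integrals via laminates}\label{S6}

\subsection{Two known facts}
The map $\zeta\mapsto y\zeta+x\bar\zeta$ has determinant $q(x,y)$. So null vectors of $\CC^2$ are the matrices of rank at most one, and the terminal law of a complex elementary pair is a laminate of finite order. Hence \cite[Lemma 3.2]{MS}, followed by mollification, gives the next statement. Laminates were used in this way in \cite{BSV}.

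\begin{Prop}\label{laminate}
For every complex elementary pair starting at $0$ there are $\psi_j\in C_c^\infty(\CC)$ such that $\int_\CC V(\bar\partial\psi_j,\partial\psi_j)\to\E V(F_N,G_N)$ for all continuous $V$ with $V(0)=0$.
\end{Prop}

The second fact is proved in \cite{AA} for $d=2$, and an extension to higher dimensions is announced there. For completeness we reproduce their argument in dimension $d$.

\begin{Prop}\label{divcurl}
Let $E=\nabla\eta$ with $\eta\in C_c^\infty(\R^d;\R)$, and let $J\in C_c^\infty(\R^d;\R^d)$ be divergence-free. Then $\int U(E+J,E-J)\le0$.
\end{Prop}

\begin{proof}
We work on a torus large enough to contain the supports. Let $\zeta$ be the $L^2$ projection of $\eta$ onto the closed convex set of $1$-Lipschitz functions. Then
\begin{equation}\label{var}
\int(\eta-\zeta)(\xi-\zeta)\le0\quad\text{for all $1$-Lipschitz }\xi .
\end{equation}
Add the inequalities for $\xi=\zeta(\cdot\pm te_j)$, divide by $t^2$, let $t\to0$ and sum over $j$. This gives $\int\langle\nabla\zeta,E-\nabla\zeta\rangle\ge0$.

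Almost everywhere, $\nabla\zeta=E$ or $|\nabla\zeta|=1$. Indeed, the first holds almost everywhere on $\{\zeta=\eta\}$. If $\eta(s_0)>\zeta(s_0)$ and $|\nabla\zeta(s_0)|<1$, replace $\zeta$ in a small ball around $s_0$ by $\max\{\zeta(s),\zeta(s_0)+\epsilon-|s-s_0|\}$. For small $\epsilon>0$ the result is $1$-Lipschitz and violates \eqref{var}. The case $\eta(s_0)<\zeta(s_0)$ is symmetric.

Put $x=(E-J)/2$ and $y=(E+J)/2$. Let $\mathcal L=q$ if $r\le1$, and $\mathcal L=2|y|-1$ if $r>1$. The identity $q-(2|y|-1)=(1-|y|)^2-|x|^2$ shows that $\mathcal L\ge2|y|-1$ always, and that $\mathcal L\ge q$ when $|x+y|\le1$. In either alternative for $\nabla\zeta$ we obtain
\[
\mathcal L(x,y)\ge2\langle y,\nabla\zeta\rangle-|\nabla\zeta|^2=\langle J,\nabla\zeta\rangle+\langle\nabla\zeta,E-\nabla\zeta\rangle .
\]
Hence $\int\mathcal L(x,y)\ge0$. The same applies to $(x/t,y/t)$ for every $t>0$. Also $\int q=\int\langle E,J\rangle=0$, which settles $p=2$. Direct integration gives (compare \cite{BM})
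\begin{align*}
\int_0^\infty t^{p-1}\mathcal L(x/t,y/t)\,dt&=-\frac{2\,U(y,x)}{p(2-p)},&&p<2,\\
\int_0^\infty t^{p-1}(\mathcal L-q)(x/t,y/t)\,dt&=-\frac{2\,U(x,y)}{p(p-1)(p-2)},&&p>2.
\end{align*}
Fubini's theorem completes the proof, since replacing $J$ by $-J$ interchanges $x$ and $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
\textbf{Part 1.} For $\psi=\psi_1+i\psi_2\in C_c^\infty(\CC)$ consider the plane fields $E=\nabla\psi_1$ and $J=i\nabla\psi_2$. The second is divergence-free, and
\begin{equation}\label{EJ}
E+J=2\bar\partial\psi,\qquad E-J=2\overline{\partial\psi}.
\end{equation}
So Proposition~\ref{divcurl} gives $\int U(\bar\partial\psi,\partial\psi)\le0$. Applying this to $\psi(\zeta-a\bar\zeta)$ and changing variables, we get $\int U\circ M_a(\bar\partial\psi,\partial\psi)\le0$. Passing to $\psi(\bar\zeta)$ interchanges the two derivatives. The functions $\bar\partial\psi$ are dense in $L^p$, and $f\mapsto\int V(f,Sf)$ is continuous on $L^p$. This proves sufficiency.

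Conversely, if $\int V(f,Sf)\le0$ for all $f$, then $\Bell(0)\le0$ by Proposition~\ref{laminate}. By Proposition~\ref{Bellman}, either $\Bell\le0$, or Theorem~\ref{key} applies to one of $\Bell(x,y)$ and $\Bell(y,x)$.

\textbf{Part 2.} Write $\lambda=\sigma\omega$ with $\sigma\ge0$, $|\omega|=1$, and let $V$ be as in Section~\ref{S5}, with $C>K$. Lemma~\ref{gram} with $H=\CC$ gives
\[
V(\omega x,y)\le\alpha\,U\circ M_a(\omega x,y)=\alpha\,U\circ M_{a\bar\omega}(x,y).
\]
So the estimate follows from part 1.

Suppose that it holds with some constant $C$, and let $(F,G)$ be a real elementary pair starting at $0$. Proposition~\ref{laminate}, applied to $(\bar\omega F,G)$, shows that $(F,G)$ satisfies \eqref{main}. By Subsection~\ref{lower}, $C\ge K$.

\textbf{Part 3.} Let $E,J$ be as in Proposition~\ref{divcurl}, and put $x=E+J$, $y=\pm(E-J)$. For real $a$, the pair $M_a(x,y)$ has the same form, with $E$ and $J$ multiplied by constants. Hence $\int U\circ M_a(x,y)\le0$. Lemma~\ref{gram} with $H=\R^d$, $\sigma=1$, $\tau=0$ now gives $\|x+y\|_p\le K(1,0)\|x\|_p$, that is,
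\[
\max\{\|E\|_p,\|J\|_p\}\le c_p\|E+J\|_p .
\]
The fields $E+J$ are dense in $L^p$, because a field in the dual space that annihilates them is harmonic, and hence zero. So both projections have norm at most $c_p$.

By Subsection~\ref{lower}, there are real elementary pairs starting at $0$ for which $\|F_N+G_N\|_p/\|2F_N\|_p$ is arbitrarily close to $c_p$. By Proposition~\ref{laminate} and \eqref{EJ}, the same is true of $\|E\|_p/\|E+J\|_p$ in the plane. Replacing $G$ by $-G$ gives the corresponding statement for $J$. For $d>2$, take a nonzero real $\chi\in C_c^\infty(\R^{d-2})$ in the remaining variables, put $\chi_R=\chi(\cdot/R)$, and use the fields $\nabla(\chi_R\psi_1)$ and $\chi_R\,(J,0)$. As $R\to\infty$, the ratios of norms tend to the planar ones. \qed

\end{document}
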